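\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathfrak t}
\newcommand{\s}{\mathfrak s}
\newcommand{\U}{\mathfrak u}
\newcommand{\g}{\mathfrak g}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\std}{\operatorname{Std}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\lcm}{lcm}

\title{The common denominator of Young's seminormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the base change between Young's seminormal basis $\{f_\T\}$ and Murphy's standard basis $\{x_\T\}$ of a Specht module for the Hecke algebra of type $A$. For every partition we determine the least common denominator of the base change matrix. It is the least common multiple of certain products of Gaussian integers, indexed by increasing tableaux. The inverse matrix has the same denominator. For each standard tableau $\T$ we also bound the poles of $f_\T$ by the dimension of a variety of flags, which sharpens the denominators in Ryom-Hansen's formulas.
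\end{abstract}

\section{Introduction}

Let $\HH$ be the Hecke algebra of type $A_{n-1}$ over $\A:=\Z[q,q^{-1}]$. Its Specht module $S(\lambda)$ is free over $\A$ on Murphy's standard basis $\{x_\T\mid\T\in\std(\lambda)\}$. Young's seminormal basis $\{f_\T\}$ is easier to compute with, but in general it exists only over the fraction field $\K$. The denominators that appear when $f_\T$ is expanded in the standard basis decide whether it can be specialized at a root of unity.

\medskip
The main theorem of Ryom-Hansen's paper, \cite[Theorem 3]{RH}, gives the expansion when $\T$ is a James--Murphy tableau, meaning that $1,\dots,n-1$ are entered along the rows. The denominator is then the product of the Gaussian integers $[\rho]$, where $\rho$ runs over the radial distances from $n$ to the removable nodes below it. For a general tableau, \cite[Theorem 7]{RH} multiplies $n$ such expansions together. This shows that all poles are roots of unity. But the product must still be straightened, and as observed in \cite{RH}, denominators may cancel in the process. The true orders of the poles are therefore left open.

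\medskip
For $q=1$, Fang, Lim and Tan related these denominators to the splitting of maps between Weyl modules \cite{FLT1}. In \cite{FLT2} they studied the tableaux obtained by filling first a subdiagram $\mu$, and then its complement, along the rows. They found the exact denominator in several cases, including the James--Murphy tableaux and the case where $\mu$ has two rows, and gave upper bounds in the others. Armon and Halverson \cite{AH} treated the opposite base change, from Young's natural basis, and wrote its entries as sums over weighted paths. None of these papers determines the denominator of the whole basis.

\medskip
We do this here, for all $\lambda$. An \emph{increasing tableau} of shape $\lambda$ is a filling $I$ of the nodes by positive integers that increases strictly along rows and down columns. An entry may occur several times. Writing $c(\alpha)$ for the content of the node $\alpha$, we set
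\begin{equation}\label{D}
\Delta_I:=\prod_{\{\alpha,\beta\}:\ I(\alpha)=I(\beta)}\big[\,|c(\alpha)-c(\beta)|\,\big],
\qquad D_\lambda:=\lcm_I\Delta_I ,
\end{equation}
where the product is over unordered pairs of distinct nodes. Our main result, Theorem \ref{main}, is that
\begin{quote}
\emph{$D_\lambda$ is the least common denominator of the base change matrix between $\{f_\T\}$ and $\{x_\T\}$, and also of its inverse.}
\end{quote}
For example, $D_{(3,2,1)}=[2]^3[3][4]$. The tableau with rows $123$, $23$, $3$ contributes $[2]^3[4]$, and the one with rows $134$, $24$, $3$ contributes $[2][3]$.

\medskip
The upper bound comes from Theorem \ref{single}, which concerns a single, arbitrary standard tableau. It bounds the order of the pole of $f_\T$ at a primitive $e$th root of unity by the dimension of an explicit affine variety $Z_e(\T)$. This bound is never worse than the one given by the formulas of \cite{RH}, and it accounts for the cancellation observed there. Our results are about denominators; we do not give a closed formula for the individual coefficients.

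\medskip
Several tools come from elsewhere. The description of Hecke operators by equivariant $K$-theory of flag varieties is due to Lusztig \cite{Lu}; see also \cite{CG}. The use of $q$-Vandermonde products to generate Specht modules is taken from \cite{DKL}. We shrink the support of a $K$-theory class by means of a cosection and a two-periodic Koszul complex, a device due to Polishchuk--Vaintrob \cite{PV} and Kiem--Li \cite{KL}; see \cite{OS} for the form closest to ours.

\medskip
The paper is organized as follows. Section \ref{basic} fixes notation. In section \ref{poly} we write the matrix coefficients of $S(\lambda)$ as values of polynomials, and in section \ref{flags} as Euler characteristics on a variety of flags. Section \ref{general} deduces the bound for a single tableau. In section \ref{common} we prove the main theorem and evaluate $D_\lambda$ in some cases. The final section treats the seminormal idempotents and the symmetric group.

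\section{Basic notation and facts}\label{basic}

In this section we collect what we need about the two bases. A reference is \cite[Chapter 3]{Ma}.

\medskip
The generators of $\HH$ satisfy $(T_i-q)(T_i+1)=0$. We put $[k]:=(q^k-1)/(q-1)$ and let $\Phi_e$ be the $e$th cyclotomic polynomial. Throughout, $e\ge2$. For $k\geq 1$, $\Phi_e$ divides $[k]$ exactly once if $e\mid k$, and not at all otherwise.

We fix a partition $\lambda$ of $n$, with conjugate $\lambda'$. The node in row $r$ and column $c$ is written $(r,c)$ and has content $c-r$. For $\T\in\std(\lambda)$, let $c_\T(k)$ be the content of the node containing $k$. The tableaux filled along rows and down columns are $\T^\lambda$ and $\T_\lambda$. The right $\HH$-module $S(\lambda)$ is generated by $x_\lambda:=x_{\T^\lambda}=f_{\T^\lambda}$.

An \emph{inversion} of $\T$ is a pair of nodes in different rows such that the higher node has the larger entry. Let $\ell(\T)$ be the number of inversions. Then
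\begin{equation}\label{tri}
f_\T\in x_\T+\sum_{\ell(\s)<\ell(\T)}\K\,x_\s .
\end{equation}
We write $\T\to\s$ if both tableaux are standard, $\s=\T s_i$, and $i+1$ lies in a lower row of $\T$ than $i$. The \emph{radial distance} of this arrow is $\rho:=c_\T(i)-c_\T(i+1)\geq2$. Young's seminormal form says that
\begin{equation}\label{YSF}
f_\T T_i=-\frac1{[\rho]}f_\T+f_\s,\qquad
f_\s T_i=\frac{q^\rho}{[\rho]}f_\s+\frac{q[\rho-1][\rho+1]}{[\rho]^2}f_\T .
\end{equation}
If $i$ and $i+1$ share a row or a column of $\T$, then $f_\T T_i$ equals $qf_\T$ or $-f_\T$, respectively. Each arrow adds one inversion, and every standard tableau lies on a chain $\T^\lambda\to\dots\to\T_\lambda$.

The Jucys--Murphy elements $J_1:=1$ and $J_{k+1}:=q^{-1}T_kJ_kT_k$ satisfy $f_\T J_k=q^{c_\T(k)}f_\T$. For a Laurent polynomial $\eta(y_1,\dots,y_n)$ we abbreviate
\[
\eta(\T):=\eta(q^{c_\T(1)},\dots,q^{c_\T(n)}).
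\]
Distinct standard tableaux give distinct points of evaluation.

Let $\{f_\T^*\}$ be the basis dual to $\{f_\T\}$. The entries of the inverse base change matrix are the $f_\T^*(x_\s)$. The seminormal idempotent $E_\T\in\K\otimes\HH$ acts by $vE_\T=f_\T^*(v)f_\T$. It is a product of elements of $\HH$, each divided by a difference of two Gaussian integers. Since $f_\T=x_\T E_\T$, the only primes of $\A$ that can occur in the denominators of either matrix are the $\Phi_e$.

For $a\in\K$, let $\pol_e(a)\geq0$ be the exponent of $\Phi_e$ in the reduced denominator of $a$. For a vector, $\pol_e$ denotes the maximum over its coordinates in the basis $\{x_\s\}$. For a linear form, it denotes the maximum over its values on that basis.

Put $C_i:=T_i-q$, and $C_\bi:=C_{i_1}\cdots C_{i_m}$ for a word $\bi=(i_1,\dots,i_m)$. These elements span $\HH$ over $\A$. Suppose that $\bi$ is the word of a chain of arrows from $\U$ to $\U'$. By \eqref{YSF}, each factor $C_i$ raises $\ell$ by at most one, and does so only along an arrow labelled $s_i$, with coefficient $1$. Hence
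\begin{equation}\label{lead}
f_{\U'}^*(f_\T C_\bi)=\delta_{\T\U}\qquad\text{whenever }\ell(\T)\le\ell(\U).
\end{equation}

\begin{lemma}\label{dual}
Let $\xi:=f^*_{\T_\lambda}$. For $v\in\K\otimes S(\lambda)$ we have $\pol_e(v)=\max_\bj\pol_e\xi(vC_\bj)$, where $\bj$ runs over all words.
\end{lemma}

\begin{proof}
By \eqref{tri}, $\xi(v)$ is also the coefficient of $x_{\T_\lambda}$ in $v$. So the forms $v\mapsto\xi(vC_\bj)$ take values in $\A$ on $S(\lambda)$. For each $\U$ choose the word $\bj(\U)$ of a chain from $\U$ to $\T_\lambda$. By \eqref{tri} and \eqref{lead}, $\xi(x_\T C_{\bj(\U)})=\delta_{\T\U}$ when $\ell(\T)\le\ell(\U)$. These forms are therefore an $\A$-basis of the dual of $S(\lambda)$.
\end{proof}

\section{A polynomial model for the matrix coefficients}\label{poly}

In this section we express $\xi(x_\lambda g)$ by divided differences.

\medskip
Let $P:=\K[y_1^{\pm1},\dots,y_n^{\pm1}]$. Let $\widehat\HH=P\otimes_\A\HH$ be the affine Hecke algebra, in which $T_iy_iT_i=qy_{i+1}$. It acts on $\K\otimes S(\lambda)$ from the right, through $y_k\mapsto J_k$. It also acts on $P$ from the left, by induction from the character $T_i\mapsto q$. In this action $y_k$ is multiplication by $y_k$, and
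\begin{equation}\label{DL}
C_i\,p=(y_{i+1}-qy_i)\,\partial_ip,\qquad \partial_ip:=\frac{p-s_ip}{y_i-y_{i+1}} .
\end{equation}
Define
\[
p_\lambda:=\prod(y_k-qy_j),\qquad \Pi:=\prod(1-q^{w_{abc}}),\qquad w_{abc}:=\lambda_a-c+b-a+1 .
\]
The first product is over all $j<k$ lying in the same column of $\T_\lambda$. The second is over all triples $(a,b,c)$ with $a<b$ and $1\le c\le\lambda_b$. Note that $w_{abc}>0$.

\begin{lemma}\label{model}
There is a unit $u\in\A$ such that $(g\,p_\lambda)(\T^\lambda)=u\,\Pi\;\xi(x_\lambda g)$ for all $g\in\widehat\HH$.
\end{lemma}

\begin{proof}
Let $\phi(g)$ be either $(g\,p_\lambda)(\T^\lambda)$ or $\xi(x_\lambda g)$. By \eqref{DL} in the first case, and by Young's seminormal form in the second, we have
\begin{align*}
\phi(\eta g)&=\eta(\T^\lambda)\phi(g)&&\text{for }\eta\in P,\\
\phi(T_ig)&=q\phi(g)&&\text{if $i,i+1$ share a row of }\T^\lambda,\\
\phi(gT_i)&=-\phi(g)&&\text{if $i,i+1$ share a column of }\T_\lambda .
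\end{align*}
Thus $\phi$ is determined by its restriction to $\epsilon(\K\otimes\HH)\epsilon'$. Here $\epsilon$ and $\epsilon'$ are the trivial and the sign idempotent of the parabolic subalgebras of types $\lambda$ and $\lambda'$. This space has dimension one \cite[\S4]{DJ}, so the two forms are proportional.

To find the ratio, let $g$ be the product of the elements $T_i+1/[\rho]$ along a chain from $\T^\lambda$ to $\T_\lambda$. Then $\xi(x_\lambda g)=1$. For an arrow $\T\to\s$, formula \eqref{DL} gives
\[
\big((T_i+1/[\rho])\,p\big)(\T)=\frac{[\rho+1]}{[\rho]}\,p(\s).
\]
So $(g\,p_\lambda)(\T^\lambda)$ is $p_\lambda(\T_\lambda)$ times the product of $[\rho+1]/[\rho]$ over the inversions of $\T_\lambda$. These inversions are the pairs $(a,c'),(b,c)$ with $a<b$ and $c<c'\le\lambda_a$, and they have $\rho=c'-c+b-a$. For fixed $(a,b,c)$, the product over $c'$ telescopes to
\[
(1-q^{w_{abc}})/(1-q^{b-a+1}).
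\]
The factor of $p_\lambda(\T_\lambda)$ belonging to the nodes $(a,c)$ and $(b,c)$ is $q^{c-b}(1-q^{b-a+1})$. The total is therefore a unit times $\Pi$.
\end{proof}

\section{Flags stable under two commuting operators}\label{flags}

In this section we turn Lemma \ref{model} into geometry. The factor $\Pi$ will be absorbed by a slice transverse to a nilpotent orbit.

\medskip
Let $V$ be the complex vector space with basis $\{v_\alpha\}$ indexed by the nodes of $\lambda$. Define commuting nilpotent operators by
\[
Xv_{(r,c)}:=v_{(r,c-1)},\qquad Yv_{(r,c)}:=v_{(r-1,c)},
\]
where vectors indexed outside the diagram are zero. The group $\G:=\C^\times$ acts by $z\cdot v_\alpha=z^{c(\alpha)}v_\alpha$. Let $Z$ be the projective variety of complete flags $F=(F_0\subset\dots\subset F_n)$ in $V$ that are stable under $X$ and $Y$. It is stable under $\G$. Let $Z_e\subseteq Z$ be the fixed locus of the group $\mu_e$ of $e$th roots of unity.

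On each weight space of $V$, the operator $XY$ is a single Jordan block. Hence a subspace stable under $\G$, $X$ and $Y$ is spanned by basis vectors. It follows that the $\G$-fixed points of $Z$ are the flags $F^\T$ for $\T\in\std(\lambda)$, where $F^\T_k$ is spanned by the $v_\alpha$ with $\T(\alpha)\le k$.

We let $\G$ act on $\g:=\operatorname{End}(V)$ by conjugation followed by multiplication by $z$. Then the point $X$ and the linear form $N\mapsto\tr(YN)$ are invariant. Let $\varepsilon_{abc}$ be the matrix unit sending $v_{(b,c)}$ to $v_{(a,\lambda_a)}$, for $a<b$ and $c\le\lambda_b$. It has weight $w_{abc}$. Let $\Sigma_0$ be the span of these matrix units, and define the $\G$-stable varieties
\[
\Sigma:=X+\Sigma_0,\qquad
\mathcal N:=\{N\in\g\mid\dim\ker N^j\ge\lambda'_1+\dots+\lambda'_j\text{ for all }j\}.
\]

\begin{lemma}\label{slice}
We have $\Sigma\cap\mathcal N=\{X\}$. Moreover, there is an equivariant morphism $\theta:\Sigma\times\mathcal N\to\g^*$ such that $\theta(X,X)=\tr(Y\,\cdot\,)$ and $\theta(N,N')$ vanishes on $N-N'$ for all $(N,N')$.
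\end{lemma}

\begin{proof}
The conjugacy class of $X$ is the open subset of $\mathcal N$ on which all the inequalities are equalities. So $\mathcal N$ is smooth at $X$, with tangent space $[\g,X]$.

Let $\psi_{abc}$ send $X^jv_{(a,\lambda_a)}$ to $X^jv_{(b,c)}$ for all $j\geq0$, and send the other rows to zero. This is well defined because $c\le\lambda_a$, and it commutes with $X$. The forms $\tr(\psi_{abc}\,\cdot\,)$ therefore vanish on $[\g,X]$. On $\Sigma_0$ they are dual to the $\varepsilon_{abc}$. Thus $\Sigma_0\cap[\g,X]=0$, and $X$ is an isolated reduced point of the scheme $\Sigma\cap\mathcal N$. Since all $w_{abc}$ are positive, every $\G$-orbit in $\Sigma$ has $X$ in its closure. So the intersection has no other point.

Consequently the entries of $N-N'$ generate the maximal ideal $\mathfrak m$ of $(X,X)$ in $\C[\Sigma\times\mathcal N]$. The form $\tr(Y\,\cdot\,)$ vanishes on $[\g,X]$, because $XY=YX$. It also vanishes on $\Sigma_0$, because $Y$ and the $\varepsilon_{abc}$ all lower the row index. Hence the function $\tr(Y(N-N'))$ lies in $\mathfrak m^2$. We may thus write it as $\theta'(N,N')(N-N')$, for a morphism $\theta':\Sigma\times\mathcal N\to\g^*$ that vanishes at $(X,X)$. The function is invariant, so we may replace $\theta'$ by its component of weight zero. Now take $\theta:=\tr(Y\,\cdot\,)-\theta'$.
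\end{proof}

For a $\G$-variety $W$, let $K(W)$ be the Grothendieck group of equivariant coherent sheaves. It is a module over $K(\mathrm{point})=\A$, where $q$ is the identity character of $\G$. We use three standard facts, for which see \cite[Chapter 5]{CG}. A sheaf supported on a closed stable subvariety $W'$ has a class in $K(W')$. The sequence $K(W')\to K(W)\to K(W\setminus W')$ is exact. Proper maps have push-forwards satisfying the projection formula; for projective $W$ this gives the Euler characteristic $\chi:K(W)\to\A$.

Let $\mathcal L_k$ be the line bundle with fibre $F_k/F_{k-1}$. For $\eta\in\A[y_1^{\pm1},\dots,y_n^{\pm1}]$, the class $\eta(\mathcal L)$ restricts to $\eta(\T)$ at $F^\T$.

For a word $\bi=(i_1,\dots,i_m)$, let $\mathcal B(\bi)$ be the Bott--Samelson variety of sequences of flags $(F^0,\dots,F^m)$ with
\[
F^0=F^{\T^\lambda},\qquad F^j_k=F^{j-1}_k\quad\text{for }k\ne i_j.
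\]
It is a tower of $\mathbb P^1$-bundles. Let $\mathcal S(\bi)$ be its image under $(F^0,\dots,F^m)\mapsto F^m$.

\begin{lemma}\label{class}
For any words $\bi$ and $\bj$ there is a class $\kappa\in K(Z\cap\mathcal S(\bi))$ such that
\[
\chi\big(\kappa\cdot\eta(\mathcal L)\big)=\xi\big(x_\lambda C_\bi\,\eta(J)\,C_\bj\big)
\qquad\text{for all }\eta\in\A[y_1^{\pm1},\dots,y_n^{\pm1}].
\]
\end{lemma}

\begin{proof}
Write $\bi=(i_1,\dots,i_m)$ and $\bj=(i_{m+1},\dots,i_l)$. Let $\mathcal B$ be the Bott--Samelson variety of $(i_1,\dots,i_l)$.

\smallskip
\emph{Step 1: a section and a cosection.} The \emph{nilradical} of a partial flag is the space of all $N\in\g$ that map each member of the flag into the preceding one. We define equivariant vector bundles on $\mathcal B$ as follows.
\begin{itemize}
\item For $0\le j\le l$, let $\mathfrak n_j$ be the nilradical of $F^j$.
\item For $1\le j\le l$, let $\mathfrak r_j\subseteq\mathfrak n_{j-1}\cap\mathfrak n_j$ be the nilradical of $F^j$ with $F^j_{i_j}$ omitted.
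\item Let $\mathfrak r_{l+1}\subseteq\mathfrak n_l$ be the nilradical of the subflag of $F^l$ with dimensions $0,\lambda_1',\lambda'_1+\lambda'_2,\dots$. Its fibres lie in $\mathcal N$.
\end{itemize}
Put $\mathcal E:=\bigoplus_{j=0}^l\mathfrak n_j$ and $\mathcal R:=\bigoplus_{j=1}^{l+1}\mathfrak r_j$. Let $\Omega$ be the product of $\Sigma$ with the total space of $\mathcal R$. Its points are tuples $(F^0,\dots,F^l;N_0,\dots,N_{l+1})$ with $N_0\in\Sigma$ and $N_j\in\mathfrak r_j$ for $j\geq1$. On $\Omega$ we define an invariant section $\sigma$ of $\mathcal E$ and an invariant section $\tau$ of $\mathcal E^*$ by
\[
\sigma:=(N_j-N_{j+1})_{j=0}^l,\qquad
\tau(b_0,\dots,b_l):=\theta(N_0,N_{l+1})(b_0+\dots+b_l).
\]
The components of $\sigma$ add up to $N_0-N_{l+1}$, so $\tau(\sigma)=0$ by Lemma \ref{slice}.

Let $\Gamma$ be the zero set of $\sigma$. On $\Gamma$ all $N_j$ are equal, and hence equal to $X$ by Lemma \ref{slice}. So $\Gamma$ is projective, and its flags $F^j$ are $X$-stable. At a point of $\Gamma$, the form $\tau$ vanishes exactly when $\tr(Y\mathfrak n_j)=0$ for all $j$, that is, when every $F^j$ is $Y$-stable. Let $\Gamma'$ be the common zero set of $\sigma$ and $\tau$. Then the flag $F^m$ defines a proper map
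\[
\pi:\Gamma'\to Z\cap\mathcal S(\bi).
\]

\smallskip
\emph{Step 2: the Koszul class comes from $\Gamma'$.} Consider the Koszul complex $\Lambda^\bullet\mathcal E^*$ on $\Omega$, whose differential is the contraction $\iota_\sigma$. Its homology sheaves are supported on $\Gamma$. Let $\gamma\in K(\Gamma)$ be their alternating sum.

Since $\tau(\sigma)=0$, the operators $\iota_\sigma$ and $\tau\wedge$ anticommute. They make $(\Lambda^{b-a}\mathcal E^*)_{a,b\in\Z}$ into a double complex, with finitely many nonzero terms in each total degree. The total complex is two-periodic. It is exact off $\Gamma$. It is also exact where $\tau\ne0$, since contraction with a local section on which $\tau$ equals $1$ is a contracting homotopy. So its even homology minus its odd homology defines a class $\gamma'\in K(\Gamma')$.

The spectral sequence that begins with $\iota_\sigma$-homology is two-periodic and converges after finitely many pages. The class in $K(\Gamma)$ of the part of total degree $0$, minus that of the part of total degree $1$, does not change from one page to the next. Hence $\gamma$ is the image of $\gamma'$.

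\smallskip
\emph{Step 3: removing the linear variables.} Setting $N_0=0$ in the formula for $\sigma$ embeds $\mathcal R$ as a subbundle of $\mathcal E$ on $\mathcal B$. Let $\mathcal Q$ be the quotient bundle. Push the Koszul complex forward along the affine map $\Omega\to\Sigma\times\mathcal B$. The result, $\Lambda^\bullet\mathcal E^*\otimes\operatorname{Sym}\mathcal R^*$, contains $\Lambda^\bullet\mathcal Q^*$ as an equivariant subcomplex.

This inclusion is a quasi-isomorphism. Indeed, locally we may split $\mathcal E=\mathcal Q\oplus\mathcal R$ and translate the fibre coordinates of $\mathcal R$. The large complex then becomes the tensor product of the small one with the resolution $\Lambda^\bullet\mathcal R^*\otimes\operatorname{Sym}\mathcal R^*$ of the structure sheaf.

The ring $\C[\Sigma]$ has finite-dimensional weight spaces, and its character is $\prod(1-q^{-w_{abc}})^{-1}$. Let $\mathcal M$ be an equivariant line bundle on $\mathcal B$. Taking Euler characteristics one weight at a time gives
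\begin{equation}\label{euler}
\chi(\gamma'\cdot\mathcal M)\prod(1-q^{-w_{abc}})=\chi\big(\mathcal M\cdot\Lambda_{-1}\mathcal Q^*\big),
\end{equation}
where $\Lambda_{-1}:=\sum_k(-1)^k\Lambda^k$ and the right side is computed on $\mathcal B$.

\smallskip
\emph{Step 4: divided differences.} In $K(\mathcal B)$ we have $\mathcal Q=\sum_{j=1}^{l+1}\mathfrak n_{j-1}/\mathfrak r_j$. We express the $j$th summand in the line bundles of $F^{j-1}$, writing $y_k$ for $\mathcal L_k$.

For $j\le l$ and $i=i_j$, the summand is $qy_i/y_{i+1}$. Its factor in $\Lambda_{-1}\mathcal Q^*$ is a signed monomial times $y_{i+1}-qy_i$. In the same way, the factor for $j=l+1$ is a signed monomial times $p_\lambda$. By the cohomology of line bundles on $\mathbb P^1$, the push-forward that forgets $F^j$ sends $y_{i+1}^{-1}p(y)$, taken on $F^j$, to $-\partial_ip(y)$, taken on $F^{j-1}$.

Let $\mathcal M_0$ be the equivariant line bundle that cancels all the monomials just mentioned and supplies the factor $y_{i_j+1}^{-1}$ on each $F^j$, $1\le j\le l$. We forget $F^l,\dots,F^1$ in turn and use \eqref{DL}. With $\eta(\mathcal L)$ taken on $F^m$, this gives
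\[
\chi\big(\mathcal M_0\cdot\eta(\mathcal L)\cdot\Lambda_{-1}\mathcal Q^*\big)=\pm\,(C_\bi\,\eta\,C_\bj\,p_\lambda)(\T^\lambda),
\]
with a sign that does not depend on $\eta$. The product in \eqref{euler} is a unit times $\Pi$. By Lemma \ref{model}, a unit multiple of $\pi_*(\gamma'\cdot\mathcal M_0)$ is the required class $\kappa$.
\end{proof}

\section{The denominator of $f_\T$ for a general standard tableau}\label{general}

In this section we read off orders of poles from Lemma \ref{class}. We need the usual localization argument, with a count of the denominators it introduces. Let $[F^\T]$ be the class of the point $F^\T$, and let $\dim_\T$ denote the local dimension at that point.

\begin{lemma}\label{local}
Let $W\subseteq Z$ be closed and $\G$-stable, and let $\kappa\in K(W)$. Then in $\K\otimes_\A K(W)$ we can write
\[
\kappa=\sum_{F^\T\in W}a_\T[F^\T]\qquad\text{with}\quad\pol_e(a_\T)\le\dim_\T(W\cap Z_e).
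\]
\end{lemma}

\begin{proof}
We use induction on $\dim W$. Every class is a sum of classes supported on irreducible components, so we may assume that $W$ is irreducible. The case of a point is clear.

Otherwise $\G$ acts nontrivially on $W$, with kernel $\mu_w$ for some $w\geq 1$. The nonvanishing of suitable Pl\"ucker coordinates defines a stable dense affine open set $U\subseteq W$. Its coordinate ring is a graded domain whose degrees generate $w\Z$. After shrinking $U$, this ring contains a homogeneous unit of degree $w$. Multiplication by this unit shows that $1-q^w$ annihilates $K(U)$. Hence $(1-q^w)\kappa$ comes from $K(W\setminus U)$, where the induction hypothesis applies.

If $e\nmid w$, division by $1-q^w$ creates no pole at $\Phi_e$. If $e\mid w$, it raises the order by at most one. In this case $W\subseteq Z_e$ and $\dim(W\setminus U)<\dim W$, so the bound again holds.
\end{proof}

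Let $B\subseteq GL(V)$ be the stabilizer of $F^{\T^\lambda}$. We intersect $Z_e$ with the Schubert cell of $F^\T$ and set
\[
Z_e(\T):=Z_e\cap BF^\T .
\]
For comparison, the product of the denominators in the formula of \cite[Theorem 7]{RH} is
\begin{equation}\label{old}
\prod_{k=1}^n\ \prod_\beta\,[c_\T(k)-c(\beta)],
\end{equation}
where $\beta$ runs over the removable nodes below $k$ in the diagram formed by the entries $1,\dots,k$. For a James--Murphy tableau only $k=n$ contributes, and \eqref{old} is the denominator in \cite[Theorem 3]{RH}. Let $r_e(\T)$ be the exponent of $\Phi_e$ in \eqref{old}.

\begin{Thm}\label{single}
For all $\s,\T\in\std(\lambda)$ and all $e\ge2$ we have
\begin{enumerate}
\item[a)] $\pol_e(f_\T)\le\dim Z_e(\T)\le r_e(\T)$,
\item[b)] $\pol_e(x_\s E_\T)\le\dim Z_e$.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply Lemma \ref{local} to the class of Lemma \ref{class}. For all $\eta$ we get
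\[
\sum_\T a_\T\,\eta(\T)=\xi\big(x_\lambda C_\bi\,\eta(J)\,C_\bj\big)=\sum_\T\xi(x_\lambda C_\bi E_\T C_\bj)\,\eta(\T),
\]
where $a_\T:=0$ if $F^\T\notin\mathcal S(\bi)$. Evaluations at distinct points are linearly independent, so $a_\T=\xi(x_\lambda C_\bi E_\T C_\bj)$. Now let $\bj$ vary and use Lemma \ref{dual}. If $F^\T\notin\mathcal S(\bi)$, then $x_\lambda C_\bi E_\T$ has no pole, and otherwise
\begin{equation}\label{key}
\pol_e(x_\lambda C_\bi E_\T)\le\dim_\T\big(Z_e\cap\mathcal S(\bi)\big).
\end{equation}
The vectors $x_\lambda C_\bi$ span $S(\lambda)$ over $\A$, so b) follows.

For a), let $\bi$ be the word of a chain from $\T^\lambda$ to $\T$. Then $x_\lambda C_\bi E_\T=f_\T$ by \eqref{lead}. The word is reduced, so $\mathcal S(\bi)$ is the Schubert variety with open cell $BF^\T$. The first inequality now follows from \eqref{key}.

For the second, order the nodes as in $\T^\lambda$, and call the last node in the support of a vector its leading node. A flag $F$ lies in $BF^\T$ exactly when, for each $k$, the leading nodes of $F_k$ form the diagram $\mu$ occupied by $1,\dots,k$ in $\T$. We count the parameters in the choice of $F_{k-1}$, given $F_k$, for flags in $Z_e(\T)$.

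Choose a basis $\{u_\beta\}_{\beta\in\mu}$ of $F_k$ consisting of $\mu_e$-eigenvectors, where $u_\beta$ has leading node $\beta$. Let $\alpha$ be the node containing $k$. Then $F_{k-1}$ is the kernel of a form $\phi$ with $\phi(u_\alpha)=1$. This form vanishes on $u_\beta$ if $\beta$ precedes $\alpha$ or if $c(\beta)\not\equiv c(\alpha)\bmod e$. It also vanishes on $XF_k+YF_k$.

If $\beta$ is not removable from $\mu$, it has a neighbour $\beta'\in\mu$ to its right or below it. Then $Xu_{\beta'}$ or $Yu_{\beta'}$ has leading node $\beta$, so $\phi(u_\beta)$ is determined by the earlier values. Thus $\phi$ is determined by its values at the removable nodes below $\alpha$ whose content is congruent to $c(\alpha)$. Summing over $k$ gives $\dim Z_e(\T)\le r_e(\T)$.
\end{proof}

\noindent{\bf Example.} Let $\lambda=(3,1,1)$ and $\T=\T_\lambda$. Here \eqref{old} equals $[3][4]$. For $F\in Z\cap BF^\T$, the inclusions $YF_3\subseteq F_2$ and $XF_3\subseteq F_2$ force $F$ to be the flag of the ordered basis
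\[
v_{(1,1)},\quad v_{(2,1)},\quad v_{(3,1)}+b\,v_{(1,2)},\quad v_{(1,2)},\quad v_{(1,3)}
\]
for some $b\in\C$. The parameter $b$ has weight $3$. So $Z_e(\T)$ is a line for $e=3$ and a point otherwise, and the denominator of $f_\T$ divides $[3]$. This is the cancellation found by straightening in \cite[\S8]{RH}.

\section{The common denominator}\label{common}

In this section we bound $\dim Z_e$ by a combinatorial number, and show that this number is the order of an actual pole.

\medskip
For an increasing tableau $I$, let $n_e(I)$ be the number of pairs of nodes that have equal entries and have contents congruent modulo $e$. Put $N_e(\lambda):=\max_In_e(I)$. By \eqref{D},
\[
D_\lambda=\prod_{e\ge2}\Phi_e^{\,N_e(\lambda)} .
\]
For flags stable under a single nilpotent operator, the dimension is given by Spaltenstein's formula \cite{Sp}. We prove directly the estimate needed for our pair.

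\begin{lemma}\label{dim}
We have $\dim Z_e\le N_e(\lambda)$.
\end{lemma}

\begin{proof}
Call a subspace $M\subseteq V$ a \emph{submodule} if it is stable under $X$, $Y$ and $\mu_e$. A \emph{layering} of $M$ is a chain of submodules $0=M_0\subseteq\dots\subseteq M_n=M$ with $XM_k+YM_k\subseteq M_{k-1}$. Its \emph{type} $a=(a_{ki})$ lists the dimensions of the $\mu_e$-eigenspaces of the quotients $M_k/M_{k-1}$. Let $\nu(M)$ be the maximum of $\sum\binom{a_{ki}}2$ over all layerings of $M$.

The layerings of $V$ of an optimal type form a nonempty projective $\G$-variety, which has a fixed point. A fixed layering is spanned by basis vectors, and $I(\alpha):=\min\{k\mid v_\alpha\in M_k\}$ is then an increasing tableau with $n_e(I)=\nu(V)$. Hence $\nu(V)\le N_e(\lambda)$.

\smallskip
\emph{Claim.} Let $\mathcal P$ be an irreducible $d$-dimensional variety of submodules of codimension one in $M$. Then $\nu(M')\le\nu(M)-d$ for general $M'\in\mathcal P$.

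\smallskip
We use induction on $\dim M$. The case $d=0$ is clear, since $M/M'$ can be added to a layering of $M'$ as a new layer. Let $d\geq1$. Having a layering of a given type is a closed condition on $M'$, and there are finitely many types. So all members of some dense open set $U\subseteq\mathcal P$ admit the same types. In particular they have the same value $\nu_0$ and a common optimal type $a$.

Take distinct $M',M''\in U$, with layerings of type $a$. Then $(M'_k+M''_k)$ is a layering of $M$, and $(M'_k\cap M''_k)$ is a layering of $M'\cap M''$. Their types are $a+\delta$ and $a-\delta$ for some integer vector $\delta\ne0$. The identity $\binom{x+y}2+\binom{x-y}2=2\binom x2+y^2$ gives
\begin{equation}\label{convex}
\nu(M)+\nu(M'\cap M'')\ge2\nu_0+1 .
\end{equation}
Now fix $M'$. The fibres of $M''\mapsto M'\cap M''$ lie in pencils of hyperplanes, so the image of $U\setminus\{M'\}$ has dimension at least $d-1$. By the induction hypothesis for $M'$, a general $M''$ satisfies $\nu(M'\cap M'')\le\nu_0-d+1$. Together with \eqref{convex}, this proves the Claim.

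\smallskip
Finally we show, again by induction on $\dim M$, that the variety of complete flags of submodules of $M$ has dimension at most $\nu(M)$. Map an irreducible component to the member of codimension one, and let $d$ be the dimension of the image. The fibre over a general point $M'$ has dimension at most $\nu(M')\le\nu(M)-d$. This gives the bound, and the case $M=V$ is the Lemma.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
For every partition $\lambda$ and every $e\ge2$,
\[
\max_{\T\in\std(\lambda)}\pol_e(f_\T)=\max_{\T\in\std(\lambda)}\pol_e(f_\T^*)=N_e(\lambda).
\]
Thus $D_\lambda$ is the least common denominator of the coefficients of the $f_\T$ in the basis $\{x_\s\}$, and also of the coefficients of the $x_\s$ in the basis $\{f_\T\}$.
\end{Thm}

\begin{proof}
By Theorem \ref{single} b) and Lemma \ref{dim}, $\pol_e(x_\s E_\T)\le N_e(\lambda)$. We have $x_\T E_\T=f_\T$, and the coefficient of $x_\T$ in $x_\s E_\T$ is $f_\T^*(x_\s)$. So both maxima are at most $N_e(\lambda)$.

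For the converse, let $I$ be an increasing tableau. Divide the nodes into \emph{blocks}, according to their entry in $I$ and their content modulo $e$. List the blocks so that their entries weakly increase. Number the nodes block by block, going from top to bottom within each block. This gives a standard tableau $\T$, and it stays standard under any permutation inside the blocks. Let $\T'$ be obtained by reversing every block. A reduced word for this permutation gives a chain
\begin{equation}\label{chain}
\T\to\dots\to\T'
\end{equation}
with one arrow for each pair of nodes in a common block. There are $n_e(I)$ arrows, and each has $e\mid\rho$.

For such an arrow $\s\to\s'$, formula \eqref{YSF} gives
\begin{equation}\label{step}
[\rho]\,f_{\s'}=f_\s\,\big(1+[\rho]T_i\big),\qquad
[\rho]\,f^*_\s(v)=f^*_{\s'}\big(v\,([\rho]T_i-q^\rho)\big).
\end{equation}
The elements $1+[\rho]T_i$ and $[\rho]T_i-q^\rho$ are congruent to nonzero scalars modulo $\Phi_e$. So they act invertibly on $S(\lambda)$ localized at $\Phi_e$. Moreover $\Phi_e$ divides $[\rho]$ exactly once, and both $f_\s$ and $f_{\s'}^*$ have a coordinate equal to $1$. It follows that
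\[
\pol_e(f_{\s'})=\pol_e(f_\s)+1,\qquad\pol_e(f^*_\s)=\pol_e(f^*_{\s'})+1 .
\]
Hence $\pol_e(f_{\T'})\ge n_e(I)$ and $\pol_e(f_\T^*)\ge n_e(I)$. The last sentence of the Theorem follows, since no primes other than the $\Phi_e$ occur in the denominators.
\end{proof}

Transposing increasing tableaux shows that $D_\lambda=D_{\lambda'}$. In several cases the exponents have a closed form.

\begin{Cor}
\begin{enumerate}
\item[a)] Let $m_k$ be the number of nodes $(r,c)$ of $\lambda$ with $r+c=k$. Then $N_2(\lambda)=\sum_k\binom{m_k}2$, and $N_e(\lambda)\le N_2(\lambda)$ for all $e$.
\item[b)] If $\lambda_r-\lambda_{r+1}\ge e-1$ whenever $\lambda_{r+1}>0$, then $N_e(\lambda)=\sum_r(r-1)\lambda_r$.
\item[c)] If $\lambda=(\lambda_1,\lambda_2)$, then $N_e(\lambda)=\max\{0,\min(\lambda_2,\lambda_1-e+1)\}$.
\end{enumerate}
\end{Cor}

\begin{proof}
In each case the stated value is attained by $I(r,c)=c+(e-1)r$, whose entries are congruent to the contents modulo $e$. It remains to prove the upper bounds. In b), a node in row $r$ shares its entry with at most $r-1$ higher nodes. In c), the pairs counted by $n_e(I)$ are disjoint, and each consists of a node in the second row and a node $(1,c)$ with $c\ge e$.

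For a), we show by induction on $n$ that any $I$ has at most $\sum\binom{m_k}2$ pairs of equal entries. Suppose that the largest entry occurs at $a$ nodes. These are all removable. Among them choose $(r_0,c_0)$ with $k=r_0+c_0$ minimal. Move those above it to the left, and those below it upwards, until they reach the line $r+c=k$. They arrive at distinct nodes, so $m_k\ge a$. Deleting $(r_0,c_0)$ removes $a-1$ pairs and lowers the bound by $m_k-1\geq a-1$, which completes the induction.
\end{proof}

For instance, $D_{(n-1,1)}=\Phi_2\Phi_3\cdots\Phi_{n-1}$, whereas for this shape the product \eqref{old} at $\T_\lambda$ is $[2][3]\cdots[n-1]$.

\section{Seminormal idempotents and the symmetric group}\label{last}

We finish with two applications. Let $h_\alpha$ denote the hook length of the node $\alpha$.

\begin{Cor}
The least common denominator of the coefficients of the idempotents $E_\T$, $\T\in\std(\lambda)$, in the basis $\{T_w\}$ of $\HH$ is $D_\lambda\prod_\alpha[h_\alpha]$.
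\end{Cor}

\begin{proof}
The Schur element of $S(\lambda)$ is a power of $q$ times $\prod[h_\alpha]$. So, up to a power of $q$, the coefficient of $T_w$ in $E_\T$ is the trace of $E_\T T_{w^{-1}}$ on $\K\otimes S(\lambda)$, divided by $\prod[h_\alpha]$; see \cite[Chapters 7 and 10]{GP}. By Theorem \ref{single} b) and Lemma \ref{dim}, these traces have poles of order at most $N_e(\lambda)$. It suffices to find $\T$ and $g\in\HH$ such that $\tr(E_\T g)=f_\T^*(f_\T g)$ has $\Phi_e$-adic valuation $-N_e(\lambda)$.

Take the chain \eqref{chain} for an optimal $I$. Let $g$ be the sum of the $T_w$ over the Young subgroup preserving the blocks, and put $v:=f_\T g$. By \eqref{YSF}, $f^*_{\T'}(v)=1$. For each arrow $\s\to\s'=\s s_i$ of the chain we have $vT_i=qv$. So the component of $v$ in the span of $f_\s$ and $f_{\s'}$ is a multiple of
\[
f_\s(T_i+1)=\frac{q[\rho-1]}{[\rho]}f_\s+f_{\s'} .
\]
Therefore $f_\T^*(v)$ is the product of $N_e(\lambda)$ factors $q[\rho-1]/[\rho]$, each with $e\mid\rho$. It has the required valuation.
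\end{proof}

Now put $q=1$. Let $d_\lambda$ be the least positive integer that clears the denominators of all the $f_\T$, $\T\in\std(\lambda)$, for the symmetric group.

\begin{Cor}\label{sym}
We have
\[
\lcm_I\Delta_I(1)\ \Big|\ d_\lambda\ \Big|\ D_\lambda(1)=\prod_{p\text{ prime}}p^{\,N_p(\lambda)+N_{p^2}(\lambda)+\cdots}.
\]
In particular, the $p$-part of $d_\lambda$ is exactly $p^{N_p(\lambda)}$ whenever $p^2>\lambda_1+\lambda_1'-2$.
\end{Cor}

\begin{proof}
The second divisibility follows by specializing Theorem \ref{main}. For the first, use the chain \eqref{chain} with $e=p$. The element $1+\rho s_i$ is invertible over $\Z_{(p)}$ when $p\mid\rho$. So by \eqref{step}, each arrow multiplies the $p$-part of the denominator by the $p$-part of $\rho$. The product of these $p$-parts is the $p$-part of $\Delta_I(1)$. Finally, no two contents differ by more than $\lambda_1+\lambda'_1-2$, so $N_e(\lambda)=0$ for larger $e$.
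\end{proof}

\noindent{\bf Remark.} The literal analogue of Theorem \ref{main} at $q=1$, namely $d_\lambda=\lcm_I\Delta_I(1)$, is false. Take $\lambda=(9,2,1)$. Pairing $(2,1)$, $(3,1)$ or $(2,2)$ with a node $(1,c)$ contributes at most $2^3$ to $\Delta_I(1)$, with equality only for $c=8$, $7$ and $9$, respectively. The first two of these pairings are incompatible. If $(3,1)$ and $(2,2)$ share an entry, that entry contributes at most $2^5$ in all. So $2^9$ divides no $\Delta_I(1)$.

On the other hand, denote a standard tableau by its entries at $(2,1)$, $(3,1)$, $(2,2)$. We have $f_{10,11,12}=x_{10,11,12}+\frac12x_{10,12,11}$. Seven arrows lead from there to $f_{5,9,12}$, and each raises the sum of the first row by one. Straightening only produces more dominant tableaux, so it never raises this sum. Hence $x_{5,12,9}$ has coefficient $\frac12$ in $f_{5,9,12}$. The further arrows $s_4$, $s_8$, $s_{11}$ have $\rho=4,8,8$. As in the proof of Corollary \ref{sym}, we conclude that $2^9\mid d_\lambda$.

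\medskip
\noindent{\bf Remark.} The first inequality of Theorem \ref{single} a) is an equality for the tableau $\T'$ obtained from an optimal $I$, but not for every tableau. Let $\lambda=(5,2)$ and let $\T$ have second row $4,5$. Four applications of \eqref{YSF} show that the nonzero coefficients of $f_\T$ are $1$, $1/[3]$ and $[2]/([3][4])$, so $\pol_2(f_\T)=0$. Yet $Z_2(\T)$ contains the line obtained from $F^\T$ by replacing $v_{(2,c)}$ with $v_{(2,c)}+b\,v_{(1,c+3)}$ for $c=1,2$. We have no formula for the exact denominator of each single $f_\T$, nor for $d_\lambda$ at the primes not covered by Corollary \ref{sym}.

\end{document}
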